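# Superlinearly many points of small rank on modular curves via Hecke relations on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curve of genus at least two meets a subgroup of rank $r$ of its Jacobian in finitely many points, and the known upper bounds on their number are exponential in $r$. The standard examples contain only linearly many points. We show that no linear bound holds for any curve of genus at least two that is dominated by a congruence modular curve. Every such curve has $\Omega(r\log\log r)$ algebraic points in some subgroup of rank at most $r$, and these curves have unbounded gonality. The points lie in one isogeny class, where the Hecke relations at different primes combine multiplicatively. We also prove a converse. For a modular parametrization of an elliptic curve of conductor $N$, we determine the largest number of points of a generic prime-to-$N$ isogeny class that map into a subgroup of rank $r$. It is $(e^{\gamma}\varphi(N)/N+o(1))\,r\log\log r$.

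## I. Introduction

The Mordell–Lang theorem says that a curve of genus $g\ge2$ has finitely many points in any finite rank subgroup of its Jacobian. This number is now known to be at most $c(g)^{1+r}$, where $r$ is the rank [1], [2]. Much less is known about how many points can actually occur.

Linear growth is easy to obtain, since any $r$ points generate a subgroup of rank at most $r$. Rational functions give a little more. The fibres of a function of degree $\delta$ are linearly equivalent, so $m$ fibres give $m\delta$ points of rank at most $m(\delta-1)+1$. Automorphisms can save a further constant factor. It is natural to ask whether a constant factor is all that can be saved.

In this work we examine this question on modular curves, which carry a supply of relations for every prime. For instance, let $\Phi$ be a modular parametrization of an elliptic curve of odd conductor, with $\Phi(\infty)=0$. A point $x$ has three $2$-isogenous neighbours, and
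$$\Phi(x_1)+\Phi(x_2)+\Phi(x_3)=a_2\,\Phi(x).$$
Thus four points have rank at most three. A prime $p$ can save a factor approaching $p/(p-1)$, and the savings from different primes multiply. Since $\prod_p p/(p-1)$ diverges, they eventually overcome any fixed loss caused by the genus.

Section II states the problem, and Section III reviews earlier work and lists our results. Section IV gives the construction and Section V the converse. Section VI treats general congruence curves and gives numerical examples. Section VII concludes. Two proofs are deferred to the Appendix.

## II. Problem Formulation

The rank of an abelian group $\Gamma$ is $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$. The rank of a set of points is the rank of the group that it generates. We view $\overline{\mathbb Q}$ as a subfield of $\mathbb C$.

**Definition 1** (*Counting function of a curve*). Let $X$ be a smooth projective curve of genus at least two over $\overline{\mathbb Q}$, embedded in its Jacobian $J_X$ by a base point. Then $\mu_X(r)$ is the largest value of $|X(\overline{\mathbb Q})\cap\Gamma|$ over subgroups $\Gamma\subset J_X(\overline{\mathbb Q})$ of rank at most $r$.

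A noncuspidal point of $X_0(N)$ is a pair $x=(E,G)$, where $G$ is a cyclic subgroup of order $N$ of the elliptic curve $E$. For a cyclic subgroup $C\subset E$ of order prime to $N$, write
$$x_C=(E/C,\ (G+C)/C).$$
We call $x$ *non-CM* if $\operatorname{End}E=\mathbb Z$. We call it *generic* if $j(E)$ is transcendental. Generic points are non-CM.

**Definition 2** (*Counting function of an isogeny class*). Let $\Phi:X_0(N)\to A$ be a nonconstant morphism to an abelian variety, defined over $\overline{\mathbb Q}$. Then $\nu_\Phi(x,r)$ is the supremum, over subgroups $\Gamma\subset A(\mathbb C)$ of rank at most $r$, of the number of points $x_C$ with $\Phi(x_C)\in\Gamma$.

Our goals are (i) to decide whether $\mu_X(r)=O_X(r)$, including for curves of large gonality, and (ii) to find the growth rate of $\nu_\Phi(x,r)$. All asymptotics are for $r\to\infty$ with the curve and $\Phi$ fixed.

## III. Background, Related Work and Summary of Contributions

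The uniform bound $\mu_X(r)\le c(g)^{1+r}$ is due to Dimitrov, Gao and Habegger [1] and Kühne [2]. For points over a number field of bounded degree, the Chabauty method gives bounds polynomial in $g$ when $r\le g-3$ [3], [4]. It does not address large $r$. We are not aware of a published superlinear lower bound on $\mu_X(r)$ for a fixed curve in characteristic zero.

The closest work concerns special points under modular parametrizations. Buium and Poonen [5] proved that only finitely many CM points map into a subgroup of finite rank. Baldi [6] proved the corresponding finiteness statement for isogeny classes. Pila and Tsimerman [7] obtained a bound for CM points that depends on the subgroup only through its rank. These results do not determine a growth rate.

Our ingredients are classical. The relations are those behind the norm compatibilities of Heegner points [8], and the trees and their spherical functions are standard [9], [10]. The counting parallels the fact that the $M$-th roots of unity span a $\mathbb Q$-space of dimension only $\varphi(M)$. The converse uses a random deletion argument in the spirit of the Caro–Wei bound for independent sets.

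We use Mertens' theorem in the form
$$\prod_{p\le y,\ p\nmid N}\frac{p}{p-1}=(\kappa_N+o(1))\log y,\qquad \kappa_N=e^{\gamma}\frac{\varphi(N)}{N}.\tag{1}$$

### A. Summary of contributions

- For every curve $X$ of genus at least two dominated by a congruence modular curve, $\mu_X(r)=\Omega(r\log\log r)$ (Corollary 1 and Theorem 3). This answers (i) in the negative.
- For generic $x$ and every $\Phi$, we have $\nu_\Phi(x,r)=\Theta(r\log\log r)$ (Theorems 1 and 2).
- For generic $x$ and a modular parametrization of an elliptic curve, the leading constant is exactly $\kappa_N$ (Corollary 2).

We do not determine the true growth of $\mu_X(r)$. Our upper bound concerns one generic prime-to-$N$ isogeny class, and it is not proved for algebraic base points.

**Table I.** Comparison with earlier bounds. The number $h$ is defined in Section IV.

| Quantity | Earlier | This work |
|---|---|---|
| $\mu_X(r)$, $X$ dominated by a congruence curve | $\Omega(r)$ and $\le c(g)^{1+r}$ | $\Omega(r\log\log r)$ |
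| $\nu_\Phi(x,r)$, $x$ non-CM | $\Omega(r)$ | $\ge(\kappa_N/h-o(1))\,r\log\log r$ |
| $\nu_\Phi(x,r)$, $x$ generic | no sharp rate | $\le(\kappa_N+o(1))\,r\log\log r$ |

## IV. Many Points of Small Rank

In this section and the next, $p$ denotes a prime not dividing $N$. Let $J$ be the Jacobian of $X_0(N)$, let $g_N$ be its dimension, and put $\iota(z)=[z-\infty]\in J$. The Hecke correspondence $T_p$ sends $(E,G)$ to the sum of its $p+1$ quotients by subgroups of order $p$. It sends $\infty$ to $(p+1)\infty$.

Let $\mathbb T\subset\operatorname{End}(J)\otimes\mathbb Q$ be the algebra generated by the $T_p$. It has dimension at most $g_N$ [11]. Write $\Phi(z)=\Phi(\infty)+\Phi_*\iota(z)$, where $\Phi_*:J\to A$ is a homomorphism, and set
$$h=\dim_{\mathbb Q}\{\Phi_*\circ T:\ T\in\mathbb T\}.$$
Thus $1\le h\le g_N$. Suppose that $\Phi$ is a modular parametrization over $\mathbb Q$ of an elliptic curve of conductor $N$. Then $\Phi_*\circ T_p=a_p\Phi_*$ with $a_p\in\mathbb Z$, so $h=1$.

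**Definition 3** (*Isogeny tree*). The vertices of $\mathcal T_p$ are the cyclic subgroups of $E$ of $p$-power order. The root is the trivial group, and the parent of a nontrivial group $C$ is $pC$. The root has $p+1$ children, and every other vertex has $p$ children.

A cyclic subgroup of order prime to $N$ is the sum of its primary parts. We therefore identify it with a tuple $u=(u_p)_p$ of vertices, almost all of them roots. Let $V$ be the set of these tuples, and write $C_u$ and $x_u$ for the corresponding subgroup and point. We write $v\sim_p u$ if $v_p$ is adjacent to $u_p$ and all other coordinates agree. If $x$ is non-CM, the points $x_u$ are distinct (Claim 1 in Appendix B).

**Lemma 1.** For every $u\in V$ and every $p$,
$$T_p\,\iota(x_u)=\sum_{v\sim_pu}\iota(x_v).\tag{2}$$

*Proof.* Put $C=C_u$. The subgroups of order $p$ of $E/C$ correspond to the groups $C'\supset C$ with $[C':C]=p$. If $u_p$ is the root, all of these are cyclic and they give the $p+1$ children.

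Otherwise exactly one of them, $C'=C+E[p]$, is not cyclic, and the other $p$ give the children. Multiplication by $p$ induces an isomorphism $E/C'\to E/pC$. It respects the level structures because $pG=G$. The group $pC$ is obtained by replacing $u_p$ with its parent. Subtracting $T_p\infty=(p+1)\infty$ gives (2). ∎

**Example 1.** Let $A$ be the curve $y^2+y=x^3-x$ of conductor $37$, for which $a_2=-2$ and $a_3=-3$. Normalize $\Phi(\infty)=0$. Take the root and its children in $\mathcal T_2$, numbered $0,\dots,3$, and in $\mathcal T_3$, numbered $0,\dots,4$. Their images form a $4\times5$ array $P_{ij}$ in $A$. Lemma 1 gives
$$P_{1j}+P_{2j}+P_{3j}=-2P_{0j},\qquad P_{i1}+P_{i2}+P_{i3}+P_{i4}=-3P_{i0}.$$
The last row and the last column are thus redundant. The $20$ points have rank at most $3\cdot4=12$.

The same elimination works with any number of primes and at any depth.

### A. Eliminating one child of every vertex

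Mark one child of every vertex of $\mathcal T_p$. For $k\ge1$, let $D_p$ be the set of vertices of depth at most $k$. Let $B_p\subset D_p$ consist of the unmarked vertices, including the root. The marked vertices of $D_p$ are in bijection with the vertices of depth at most $k-1$. Hence
$$|D_p|=1+(p+1)\frac{p^k-1}{p-1},\qquad |B_p|=(p+1)p^{k-1},\qquad \frac{|D_p|}{|B_p|}\ge(1-p^{-k})\frac{p}{p-1}.\tag{3}$$

**Lemma 2.** Let $\mathcal P$ be a finite set of primes not dividing $N$, and fix all coordinates outside $\mathcal P$. Let $D$ and $B$ be the sets of tuples whose coordinates in $\mathcal P$ range over $\prod_{p\in\mathcal P}D_p$ and $\prod_{p\in\mathcal P}B_p$, respectively. Then the points $\Phi_*\iota(x_u)$, $u\in D$, have rank at most $h|B|$.

*Proof.* Let $L\subset J(\mathbb C)\otimes\mathbb Q$ be the $\mathbb T$-module generated by the points $\iota(x_b)$, $b\in B$. We show that $\iota(x_u)\in L$ for all $u\in D$, by induction on
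$$s(u)=\sum_{p\in\mathcal P}\bigl(2\operatorname{depth}(u_p)+\mathbf 1[u_p\text{ is marked}]\bigr).$$
If no coordinate in $\mathcal P$ is marked, then $u\in B$.

Otherwise suppose that $u_p$ is marked, and let $w$ be obtained from $u$ by replacing $u_p$ with its parent. By (2),
$$\iota(x_u)=T_p\,\iota(x_w)-\sum_{v\sim_pw,\ v\ne u}\iota(x_v).$$
In every tuple on the right, the $p$-coordinate either has smaller depth than $u_p$ or is an unmarked sibling of $u_p$. These tuples lie in $D$ and have a smaller value of $s$. This completes the induction.

Finally, each generator of $L$ contributes a space of dimension at most $h$ to $\Phi_*L$. ∎

### B. The construction

---
**Algorithm 1.** Selection of points of rank at most $r$

**Input:** A non-CM point $x$ and a large integer $r$.
**Output:** A set $U\subset V$.

1. Set $y=\log r/(\log\log r)^3$, $k=\lceil\log y\rceil$ and $\mathcal P=\{p\le y:p\nmid N\}$.
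2. Set $b=\prod_{p\in\mathcal P}|B_p|$ and $m=\lfloor(r-1)/(hb)\rfloor$.
3. Take the least prime $\ell>\max(N,y,m)$ and choose $m$ children of the root of $\mathcal T_\ell$.
4. Output all $u$ such that $u_p\in D_p$ for $p\in\mathcal P$, $u_\ell$ is one of the chosen children, and every other coordinate is a root.

---

**Theorem 1.** For every non-CM point $x$,
$$\nu_\Phi(x,r)\ge\Bigl(\frac{\kappa_N}{h}-o(1)\Bigr)r\log\log r.$$

*Proof.* Apply Lemma 2 to each of the $m$ values of $u_\ell$, and adjoin the point $\Phi(\infty)$. It follows that the points $\Phi(x_u)$, $u\in U$, have rank at most $mhb+1\le r$.

We have $b\le(2y^k)^y$, so $\log b=O(y\log^2y)=o(\log r)$. Therefore $mb=(1-o(1))r/h$. By (3),
$$|U|=m\prod_{p\in\mathcal P}|D_p|\ \ge\ \frac{mb}{\zeta(k)}\prod_{p\in\mathcal P}\frac p{p-1}.$$
Here $\zeta(k)\to1$ and $\log y\sim\log\log r$. The result follows from (1) and the distinctness of the $x_u$. ∎

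**Corollary 1.** Let $X$ have genus at least two, and let $\pi:X_0(N)\to X$ be a morphism of degree $\delta\geq 1$ over $\overline{\mathbb Q}$. Then
$$\mu_X(r)\ge\Bigl(\frac{\kappa_N}{\delta g_N}-o(1)\Bigr)r\log\log r.$$

*Proof.* Let $\Phi$ be $\pi$ followed by the embedding $X\to J_X$, and take an algebraic non-CM point $x$. All the $x_u$ are algebraic, and $\pi$ is at most $\delta$-to-one. Apply Theorem 1 with $h\le g_N$. ∎

**Remark 1.** Abramovich [12] proved that the gonality of a congruence modular curve is at least $7/800$ times the index of its group in $\mathrm{PSL}_2(\mathbb Z)$. Taking $X=X_0(N)$ therefore gives superlinear growth on curves of arbitrarily large gonality.

**Complexity Analysis:** We have $\prod_{p\in\mathcal P}p^k=r^{o(1)}$, and $\ell=O(r)$ by Bertrand's postulate. Every point used by Algorithm 1 is thus reached from $x$ by an isogeny of degree at most $r^{1+o(1)}$.

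## V. Optimality in a Generic Isogeny Class

We now show that no subset of a generic isogeny class does asymptotically better than the factor $\kappa_N\log\log r$. The first step replaces points by vectors in a tensor product of Hilbert spaces.

**Lemma 3.** Let $x$ be generic. For each $p$ there are a function $k_p$ with $k_p(0)=1$ and $k_p(2)<1$, and vectors $\xi_{p,w}$, $w\in\mathcal T_p$, in a real Hilbert space, with
$$\langle\xi_{p,w},\xi_{p,w'}\rangle=k_p(\operatorname{dist}(w,w')).$$
They have the following property. Let $U\subset V$ be finite, and let $p_1,\dots,p_m$ include all primes at which some element of $U$ has a non-root coordinate. Then for integers $c_u$,
$$\sum_{u\in U}c_u\Phi(x_u)=0\quad\Longrightarrow\quad\sum_{u\in U}c_u\,\xi_{p_1,u_{p_1}}\otimes\cdots\otimes\xi_{p_m,u_{p_m}}=0.$$

The proof is in Appendix A. The next lemma shows that, within one tree, a dependency requires a complete set of siblings.

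**Lemma 4.** Let $W\subset\mathcal T_p$ be finite, and suppose that no vertex has all of its children in $W$. Then the vectors $\xi_{p,w}$, $w\in W$, are linearly independent.

*Proof.* Suppose that $\sum_zc_z\xi_{p,z}=0$ is a nontrivial relation, and let $w$ be a deepest vertex with $c_w\ne0$. It is not the root, since otherwise the relation would consist of a single nonzero vector. Hence $w$ has a sibling $w'\notin W$.

Any other $z$ with $c_z\neq0$ lies below neither $w$ nor $w'$. It therefore has the same distance to both. Taking the inner product of the relation with $\xi_{p,w}-\xi_{p,w'}$ gives $c_w(1-k_p(2))=0$, a contradiction. ∎

Deleting a random child of every vertex keeps a given non-root vertex with probability at least $1-1/p$. This alone does not suffice, because a tuple may involve arbitrarily many primes. At large primes we will delete only children that carry at most half of the tuples under consideration. A given tuple is then at risk at no more than $\log_2|U|$ large primes.

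**Theorem 2.** Let $x$ be generic, let $U\subset V$ have $n\geq1$ elements, and let $y\ge2$. The points $\Phi(x_u)$, $u\in U$, have rank at least
$$n\Bigl(1-\frac{\log_2n}{y-1}\Bigr)\prod_{p\le y,\ p\nmid N}\Bigl(1-\frac1p\Bigr).\tag{4}$$
Consequently $\nu_\Phi(x,r)\le(\kappa_N+o(1))\,r\log\log r$.

*Proof.* Let $p_1,\dots,p_m$ be as in Lemma 3. For $1\le j\le m+1$, a *class of level $j$* is a maximal nonempty subset of $U$ whose elements agree at $p_1,\dots,p_{j-1}$. The only class of level $1$ is $U$, and the classes of level $m+1$ are singletons.

*Random deletion.* Let $F$ be a class of level $j\le m$, and put $p=p_j$. For $w\in\mathcal T_p$, let $F(w)=\{u\in F:u_p=w\}$. For every vertex $z$ all of whose children $w$ have $F(w)\ne\emptyset$, we discard one child as follows.

- If $p\le y$, choose it uniformly among all children of $z$.
- If $p>y$, choose it uniformly among the children with $|F(w)|\le|F|/2$. There are at least $p-1$ of these.

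The choices for different triples $(j,F,z)$ are independent. A tuple $u$ is *kept* if, for every $j$, the vertex $u_{p_j}$ is not discarded for the class of level $j$ containing $u$. Let $U^*$ be the set of kept tuples.

*The kept points are independent.* Suppose that $\sum_{u\in U^*}c_u\Phi(x_u)=0$ with integers $c_u$. We claim that every class $F$ of level $j$ satisfies
$$\sum_{u\in F\cap U^*}c_u\bigotimes_{i=j}^m\xi_{p_i,u_{p_i}}=0.\tag{5}$$
For $j=1$ this is Lemma 3. Suppose that (5) holds for a class $F$ of level $j\le m$. By construction, the set $\{u_{p_j}:u\in F\cap U^*\}$ does not contain all children of any vertex. By Lemma 4, the corresponding first tensor factors are linearly independent. Hence (5) splits into the same statement for each class $F(w)$ of level $j+1$.

At level $m+1$, equation (5) says that $c_u=0$. Thus the rank is at least $|U^*|$.

*Many tuples are kept.* Fix $u\in U$. The events that $u_{p_j}$ is discarded are independent for different $j$. If $p_j\le y$, the probability is at most $1/p_j$.

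If $p_j>y$, the probability is zero unless the class of $u$ shrinks by a factor of at least two in passing to level $j+1$. This happens for at most $\log_2n$ values of $j$. For each of them the probability is at most $1/(y-1)$.

It follows that $\mathbb E|U^*|$ is at least (4), which proves the first assertion.

*Asymptotics.* For large $n$, take $y=\log n\cdot\log\log n$. By (1), any $n$ of the points have rank at least $(1-o(1))\,n/(\kappa_N\log\log n)$. Solving for $n$ gives the second assertion. ∎

Combining Theorems 1 and 2 with $h=1$ gives an exact asymptotic formula.

**Corollary 2.** Let $\Phi:X_0(N)\to A$ be a modular parametrization over $\mathbb Q$ of an elliptic curve of conductor $N$. For every generic $x$,
$$\nu_\Phi(x,r)=\Bigl(e^{\gamma}\frac{\varphi(N)}N+o(1)\Bigr)r\log\log r.$$

## VI. General Congruence Curves and Numerical Examples

### A. Arbitrary congruence subgroups

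The construction needs only a small change for other level structures.

**Theorem 3.** Let $X$ be a curve of genus at least two over $\overline{\mathbb Q}$ that is dominated by the modular curve of a congruence subgroup of $\mathrm{SL}_2(\mathbb Z)$. Then $\mu_X(r)=\Omega(r\log\log r)$.

*Proof.* The map $\tau\mapsto M\tau$ induces a morphism $X_1(M^2)\to X(M)$. Hence $X$ is dominated by some $X_1(N)$.

A noncuspidal point of $X_1(N)$ is a pair $(E,t)$, with $t$ of order $N$. Put $x_C=(E/C,t\bmod C)$, and define $T_p$ by summing over quotients as before. In the proof of Lemma 1, the noncyclic neighbour is now isomorphic to $(E/pC,\,pt)$. This is the image of the parent point under the diamond operator $\langle p\rangle$.

Fix a cusp $\infty$ and define $\iota$ as before. The divisors $T_p\infty-(p+1)\infty$ and $\langle p\rangle\infty-\infty$ have degree zero and are supported on cusps. By the Manin–Drinfeld theorem [13], [14], such divisors are torsion in the Jacobian. Thus (2) holds after tensoring with $\mathbb Q$, with the parent term acted on by $\langle p\rangle$.

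Enlarge $\mathbb T$ to contain the diamond operators. It is still finite dimensional. The proofs of Lemma 2, Theorem 1 and Corollary 1 now apply with this algebra. ∎

For example, Theorem 3 applies to the Klein quartic, which is $X(7)$.

### B. Numerical examples

Table II evaluates (3) for $N=37$. The points $\iota(x_u)$ have rank at most $2|B|$ in the Jacobian of the genus two curve $X_0(37)$. Their images in the elliptic curve of Example 1 have rank at most $|B|$. For generic $x$ the latter rank equals $|B|$, because Lemma 4 applies to every $B_p$.

**Table II.** Numbers of points and generators for $N=37$.

| Primes | Depth $k$ | Points | Generators | Ratio |
|---|---|---|---|---|
| $2$ | 1 | 4 | 3 | 1.33 |
| $2,3$ | 1 | 20 | 12 | 1.67 |
| $2,3$ | 2 | 170 | 72 | 2.36 |
| $2,3,5$ | 2 | 6,290 | 2,160 | 2.91 |
| $2,3,5,7$ | 2 | 408,850 | 120,960 | 3.38 |

The ratio grows slowly. Theorem 2 shows that this is unavoidable within a generic isogeny class.

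## VII. Conclusions and Future Work

We have shown that the number of points of a fixed curve in a subgroup of rank $r$ can be superlinear in $r$. This holds for every curve of genus at least two dominated by a congruence modular curve. Within a generic prime-to-$N$ isogeny class the order $r\log\log r$ is exact, and so is the leading constant for elliptic curves.

Several questions remain. Our two bounds on $\nu_\Phi$ differ by the factor $h$ when $h>1$. The converse uses the transcendence of $j(E)$, and we do not know whether it holds for algebraic base points. Finally, a large gap remains between $r\log\log r$ and the exponential upper bound on $\mu_X(r)$.

## Appendix

### A. Proof of Lemma 3

For holomorphic $1$-forms on a compact Riemann surface, write $\langle\omega,\omega'\rangle=\mathrm i\int\omega\wedge\overline{\omega'}$. We use the following standard facts [11], [15].

- The operators $T_p$, $p\nmid N$, on holomorphic $1$-forms on $X_0(N)$ commute and are self-adjoint.
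- Their eigenvalues satisfy $|a_p|\le2\sqrt p$.
- For $d$ prime to $N$, let $\alpha,\beta:X_0(Nd)\to X_0(N)$ forget, respectively divide by, the cyclic subgroup of order $d$. Both have degree $\psi(d)=d\prod_{p\mid d}(1+1/p)$.
- The operator $S_d=\alpha_*\beta^*$ is multiplicative in $d$. Each $S_{p^i}$ is a polynomial in $T_p$ with integer coefficients, and $S_{p^2}=T_p^2-(p+1)$.

*A common cover.* Given a finite set $U\subset V$, choose $M\ge3$ prime to $N$ such that $C_u\subset E[M]$ for all $u\in U$. Let $Y$ be the compact modular curve of $\Gamma_0(N)\cap\Gamma(M)$. It is irreducible and defined over $\overline{\mathbb Q}$. Its noncuspidal points are pairs in $X_0(N)$ together with a basis of the $M$-torsion having a prescribed Weil pairing.

Choose such a basis for $E$, giving a point $z\in Y(\mathbb C)$. Expressing $C_u$ in this basis defines a morphism $\phi_u:Y\to X_0(N)$ over $\overline{\mathbb Q}$ with $\phi_u(z)=x_u$.

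*The Gram matrix.* For $u,v\in U$, put
$$d=d(u,v)=\frac{|C_u||C_v|}{|C_u\cap C_v|^2}=\prod_pp^{\operatorname{dist}(u_p,v_p)}.$$
Claim 2 below gives a cyclic isogeny $E/C_u\to E/C_v$ of degree $d$ that respects the level structures. Its construction applies at every noncuspidal point of $Y$. It therefore defines a morphism $\lambda:Y\to X_0(Nd)$ with $\alpha\lambda=\phi_u$ and $\beta\lambda=\phi_v$.

In particular, all the $\phi_u$ have the same degree $\Delta=\psi(d)\deg\lambda$. For every holomorphic form $\omega$ on $X_0(N)$,
$$\frac1\Delta\langle\phi_u^*\omega,\phi_v^*\omega\rangle=\frac{\langle\omega,S_d\,\omega\rangle}{\psi(d)}=:K_\omega(u,v).\tag{6}$$
The right side is defined on all of $V\times V$. Since $U$ was arbitrary, (6) shows that $K_\omega$ is positive semidefinite.

*The vectors.* Because $\Phi$ is nonconstant, some invariant form on $A$ pulls back to a nonzero form $\omega$ on $X_0(N)$. Write $\omega=\sum_i\omega_i$, where the $\omega_i$ are nonzero and lie in distinct joint eigenspaces of the $T_p$. These eigenspaces are orthogonal, so $K_\omega=\sum_iK_{\omega_i}$.

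Let $a_p$ and $s_{p^j}$ be the eigenvalues of $T_p$ and $S_{p^j}$ on $\omega_1$. They are real. Put $k_p(j)=s_{p^j}/\psi(p^j)$. Then
$$K_{\omega_1}(u,v)=\|\omega_1\|^2\prod_pk_p(\operatorname{dist}(u_p,v_p)).\tag{7}$$
We have $k_p(0)=1$ and
$$k_p(2)=\frac{a_p^2-p-1}{p^2+p}\le\frac{3p-1}{p^2+p}<1.$$
Restricting (7) to tuples that differ only at $p$ shows that $k_p(\operatorname{dist}(\cdot,\cdot))$ is positive semidefinite on $\mathcal T_p$. It is therefore the Gram kernel of vectors $\xi_{p,w}$ in a real Hilbert space. By (7), the tensor products in Lemma 3 have Gram kernel $K_{\omega_1}/\|\omega_1\|^2$.

*Transfer of relations.* Suppose that $\sum_uc_u\Phi(x_u)=0$. The morphism
$$\Psi=\sum_uc_u\,\Phi\circ\phi_u:\ Y\to A$$
is defined over $\overline{\mathbb Q}$ and vanishes at $z$. The point $z$ is not algebraic, because $j(E)$ is transcendental. A proper closed subset of $Y$ defined over $\overline{\mathbb Q}$ consists of algebraic points, so $\Psi$ vanishes identically.

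Pulling back the chosen invariant form gives $\sum_uc_u\phi_u^*\omega=0$. By (6),
$$\sum_{u,v}c_uc_vK_\omega(u,v)=0.$$
Every $K_{\omega_i}$ is positive semidefinite, so the same equality holds for $K_{\omega_1}$. This says that the linear combination of tensors in Lemma 3 has norm zero. ∎

### B. Auxiliary claims

**Claim 1.** If $\operatorname{End}E=\mathbb Z$, then distinct finite cyclic subgroups of $E$ have non-isomorphic quotients.

*Proof.* Suppose that $E/C$ and $E/C'$ are both isomorphic to $E'$. The group $\operatorname{Hom}(E,E')$ is free of rank one, generated by an isogeny $\theta$. The two quotient maps are $a\theta$ and $a'\theta$ for nonzero integers $a$ and $a'$. Their kernels contain $E[a]$ and $E[a']$, respectively, and are cyclic. Hence $a,a'\in\{\pm1\}$ and $C=\ker\theta=C'$. ∎

**Claim 2.** Let $C,C'\subset E$ be cyclic of order prime to $N$, and put $e=|C|/|C\cap C'|$. Multiplication by $e$ induces an isogeny $E/C\to E/C'$ with cyclic kernel of order $|C||C'|/|C\cap C'|^2$. It carries the image of $G$ onto the image of $G$.

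*Proof.* Since $eC=C\cap C'$, the isogeny is well defined. Its kernel is $[e]^{-1}C'/C$, which has order $e^2|C'|/|C|$, as claimed. Also $eG=G$, because $e$ is prime to $N$.

If the kernel were not cyclic, it would contain $(E/C)[p]$ for some prime $p$. That is, $e\cdot[p]^{-1}C\subset C'$. If $p\mid e$, this gives $(e/p)C\subset C\cap C'$, which is impossible by comparing orders. If $p\nmid e$, it gives $E[p]\subset C'$, which is impossible because $C'$ is cyclic. ∎
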